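\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Transposition for Borcea--Voisin threefolds]{Borcea--Voisin mirror pairs and the transposition rule: all sixty-three families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

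\begin{document}

\begin{abstract}
There are $63$ families of Borcea--Voisin threefolds that have a Borcea--Voisin mirror. For $62$ of them we give birational models of a mirror pair whose equations are exchanged by transposing the matrix of exponents and which are Batyrev--Borisov dual. Invertible potentials had given models for $29$ families. We show that the last family, which comes from Enriques surfaces, has neither a Batyrev--Borisov model, in any codimension, nor a Berglund--H\"ubsch model.
\end{abstract}

\maketitle

\section{Introduction}

To an elliptic curve $E$ and a K3 surface $S$ with a non-symplectic involution $\sigma$, Borcea~\cite{borcea} and Voisin~\cite{voisin} attach the crepant resolution $Z_{E,S}$ of $(E\times S)/\langle -1\times\sigma\rangle$. These Calabi--Yau threefolds fall into $75$ families $\cZ_{r,a,\delta}$, labelled by Nikulin's invariants of $\sigma$. For $63$ of them the family $\cZ_{20-r,a,\delta}$ exists, and it is the Borcea--Voisin mirror.

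A second source of mirror pairs is the transposition of a matrix of exponents. For a square matrix this is the rule of Berglund--H\"ubsch, Krawitz and Chiodo--Ruan~\cite{bh,krawitz,cr}, called BHCR below. The same rule makes sense for rectangular matrices and for several equations, and it then includes the duality of Batyrev and Borisov (see \cite{clarke,borisovBH,ACG1,ACG2} and Section~\ref{ss:rule}).

Artebani, Boissi\`ere and Sarti~\cite[Theorem~4.10]{ABS2} proved that the two constructions agree up to birational equivalence when $E$ and $S$ come from invertible potentials $x_0^2+f$ and $y_0^2+g$ whose weights satisfy two coprimality conditions. This covers $25$ families. Francis, Priddis and Schaug~\cite{FPS} removed the coprimality conditions and allowed any dimension. In dimension three this reaches $29$ families, the only ones for which such a potential $y_0^2+g$ exists~\cite{ABS1}. Toric descriptions of particular Borcea--Voisin threefolds go back to Borcea~\cite{borcea} and to Abe--Sato~\cite{AS}.

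Here we treat all $63$ families (Theorem~\ref{th:main}). \emph{For every triple except $(10,10,0)$, the families $\cZ_{r,a,\delta}$ and $\cZ_{20-r,a,\delta}$ contain threefolds whose birational models are transposes of each other and form a Batyrev--Borisov pair. No member of $\cZ_{10,10,0}$ is birational to a Batyrev--Borisov threefold or to a BHCR threefold.} Our models are hypersurfaces in $53$ cases and have codimension two in the other nine. Their matrices are in general rectangular, which cannot be avoided for models of this shape (Remark~\ref{rm:needed}).

We begin by writing Borcea's twist map in terms of polytopes (Section~\ref{ss:models}). For hypersurfaces we then find a necessary and sufficient condition for the transpose to be a Borcea--Voisin mirror (Theorem~\ref{th:polygons}). Invertible potentials satisfy it, so the theorem of \cite{ABS2} is a special case (Section~\ref{ss:invertible}). The delicate invariant is $\delta$. For invertible potentials its preservation was checked case by case in \cite{ABS1}, and the uniform method of Chiodo--Kalashnikov--Veniani~\cite{CKV} gives only $r$ and $a$. Section~\ref{s:families} contains the $62$ models and the obstruction for the last family, which is topological.

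\section{Preliminary results}

\subsection{Borcea--Voisin mirror threefolds}\label{ss:BV}

The \emph{type} of $(S,\sigma)$ is the triple $(r,a,\delta)$ of invariants of the $2$-elementary lattice $H^2(S,\IZ)^\sigma$, and $\cZ_{r,a,\delta}$ consists of the threefolds $Z_{E,S}$ with $(S,\sigma)$ of that type. We use the following results of Nikulin (\cite{nikulin}, see also \cite[\S 2.3]{AN}).

The fixed locus $S^\sigma$ is empty for the type $(10,10,0)$ and consists of two elliptic curves for the type $(10,8,0)$. Otherwise it consists of a curve of genus $(22-r-a)/2$ and of $(r-a)/2$ rational curves. Let $\kappa$ be the number of fixed curves and $\gamma$ the sum of their genera. If $\kappa>0$ then
\begin{equation}\label{eq:ra}
r=10+\kappa-\gamma,\qquad a=12-\kappa-\gamma .
\end{equation}
Moreover $\delta=0$ if and only if the class of $S^\sigma$ is divisible by $2$ in $\Pic(S)$. The pair $(r,a)$ determines $\delta$, except for $(2,2)$, $(6,4)$, $(10,a)$ with $a>0$, $(14,4)$, $(14,6)$, $(18,2)$ and $(18,4)$.

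We call a type \emph{admissible} if $r+a\leq 20$ and it is not $(14,6,0)$. There are $63$ admissible types, permuted by $r\mapsto 20-r$. By \cite{borcea,voisin}, the threefold $Z=Z_{E,S}$ has $h^{1,0}=h^{2,0}=0$ and
\begin{equation}\label{eq:hodge}
h^{1,1}(Z)=11+5\kappa-\gamma,\qquad h^{2,1}(Z)=11+5\gamma-\kappa .
\end{equation}
Birational smooth projective threefolds with trivial canonical bundle are connected by flops and have the same Hodge numbers~\cite{kollar}.

\subsection{The transposition rule}\label{ss:rule}

Let $M,N$ be dual lattices of rank $d$ and $T=\Spec\IC[M]$. For a polytope $P\subset M_\IR$ put
\[
h_P(v)=-\min_{m\in P}\pr mv,\qquad P^\circ=\{v\in N_\IR \mid h_P(v)\leq 1\}.
\]
For a Laurent polynomial $F$, let $F^v$ be the sum of its terms on which $v$ is minimal. A system $F_1,\dots,F_c$ is \emph{Newton non-degenerate} if, for every $v\in N_\IR$, the $F_i^v$ have independent differentials at their common zeros in $T$. For fixed supports this holds on a dense Zariski open set of coefficients~\cite{khov}.

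Let $\cA_1,\dots,\cA_c\subset M$ and $\cB_1,\dots,\cB_c\subset N$ be finite sets. Assume that $0$ is interior to $\conv\bigcup\cA_i$ and to $\conv\bigcup\cB_j$, and that
\[
A_{mv}:=\pr mv+\delta_{ij}\geq 0\qquad (m\in\cA_i,\ v\in\cB_j).
\]
Let $F_i$ and $F_j^\top$ be Laurent polynomials with supports $\cA_i$ and $\cB_j$. If we substitute $x^m=\prod_v z_v^{\pr mv}$ in $F_i$ and multiply by $\prod_{v\in\cB_i}z_v$, we get a system of polynomials with matrix of exponents $A$. The same operation on the $F_j^\top$ gives the matrix $A^\top$. We say that the subvarieties $\{F_1=\dots=F_c=0\}$ and $\{F_1^\top=\dots=F_c^\top=0\}$ of the two tori, or their compactifications, are \emph{transposes} of each other. Two cases concern us.

\subsubsection*{BHCR pairs}
Let $W$ be an invertible potential: it has as many monomials as variables, an invertible matrix of exponents $A$, positive charges $q=A^{-1}\one$ and an isolated critical point. Assume that it has at least three variables and that $\one\cdot q=1$. The same then holds for the potential $W^\top$ with matrix $A^\top$ and charges $q^\top$~\cite{KS}. Let $G$ be a group of diagonal symmetries with $J_W\subset G\subset\SL(W)$, where $J_W$ is generated by $j_W=\exp(2\pi \mathrm{i}q)$. We write $X_W/G$ for the quotient of the weighted projective hypersurface $\{W=0\}$. If $\Lambda\subset A^{-1}\IZ^{d+1}$ is the preimage of $G$, the transposed group $G^\top$ is the image of the dual lattice $(A\Lambda)^\vee$.

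The $G$-invariant Laurent monomials of degree zero form the lattice $M=\Lambda^\vee\cap q^\perp$, with dual $N=\Lambda/\IZ q$. Take $c=1$, let $\cA_1$ consist of the rows of $A$ minus $\one$, and let $\cB_1$ consist of the coordinate functions on $M$. The map $v\mapsto Av-(\one\cdot v)\one$ identifies $N$ with the lattice $A\Lambda\cap(q^\top)^\perp$ attached to $(W^\top,G^\top)$, and $\cB_1$ with the columns of $A$ minus $\one$. So $X_W/G$ and its BHCR mirror $X_{W^\top}/G^\top$ are transposes in the above sense (see \cite{shoemaker,ACG1}).

\subsubsection*{Batyrev--Borisov pairs}
A \emph{nef partition} is a collection of nonzero lattice polytopes $\Delta_1,\dots,\Delta_c\subset M_\IR$ containing $0$, such that $\Delta=\sum\Delta_i$ has $0$ in its interior and $\Delta^\circ$ is a lattice polytope. Its \emph{dual} is given by $\nabla_j=\{v\mid h_{\Delta_i}(v)\leq\delta_{ij}\text{ for all }i\}$. Let $V$ be a projective toric variety defined by a triangulation of $\partial\Delta^\circ$ that uses all lattice points. Let $X\subset V$ be the closure of the zero set of a Newton non-degenerate system $F_1,\dots,F_c$ with Newton polytopes $\Delta_i$. We call $X$ a \emph{Batyrev--Borisov variety}.

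\begin{theorem}[\cite{batyrev,borisov,BB1,BB2}]\label{th:BB}
The collection $(\nabla_j)$ is a nef partition with dual $(\Delta_i)$, and $\Delta^\circ=\conv\bigcup\nabla_j$. If $d-c\leq 3$, then $X$ is smooth and transversal to the torus orbits, and the residue $\Omega$ of $(F_1\cdots F_c)^{-1}\bigwedge_i dx_i/x_i$ trivializes its canonical bundle. A Batyrev--Borisov variety $X^\top$ of the dual partition satisfies $h^{p,q}(X^\top)=h^{d-c-p,q}(X)$.
\end{theorem}

The varieties $X$ and $X^\top$ are transposes of each other. When $d-c\leq3$ and the coefficients vary, the varieties $X$ form a smooth projective family over a connected base.

\section{Transposes of Borcea--Voisin threefolds}

\subsection{Birational models}\label{ss:models}

Let $I,J\subset\IR$ be lattice segments with $0$ in their interiors and $\pr IJ\geq-2$. Both lie between $[-1,1]$ and $[-2,2]$. So if $f(s)$ has Newton segment $I$ and simple roots, then $u^2=f(s)$ defines an elliptic curve $E$. Let $M$ have rank $n+2$, let $g_0,\dots,g_n\in\IC[M]$, and consider the two systems
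\begin{align}
y-y^{-1}g_0(x)&=0,& g_1(x)=\dots=g_n(x)&=0,\label{eq:S}\\
wf(s)-w^{-1}g_0(x)&=0,& g_1(x)=\dots=g_n(x)&=0.\label{eq:X}
\end{align}
Suppose that they are Newton non-degenerate and that \eqref{eq:S} is birational to a K3 surface $S$ on which $\sigma\colon y\mapsto-y$ is non-symplectic. Then $w=y/u$ generates the invariants of $-1\times\sigma$ over the field generated by $s$ and $x$, so \emph{the threefold \eqref{eq:X} is birational to $Z_{E,S}$}. This is Borcea's twist map~\cite{borcea}, written in torus coordinates.

If $P_i$ is the Newton polytope of $g_i$, the first equation of \eqref{eq:X} has Newton polytope
\[
I*P_0:=\conv\big(\{1\}\times I\times\{0\},\ \{-1\}\times\{0\}\times P_0\big)\subset\IR\oplus\IR\oplus M_\IR .
\]
We allow $I=J=0$, meaning that the middle summand is omitted. Then $0*P_0$ is the Newton polytope of the first equation of \eqref{eq:S}.

We call nonzero lattice polytopes $P_0,\dots,P_n$ containing $0$ a \emph{half-nef partition} if $\Pi=\frac12P_0+P_1+\dots+P_n$ has $0$ in its interior and $\Pi^\circ$ is a lattice polytope. The last condition says that each facet of $2\Pi$ is at lattice distance $1$ or $2$ from $0$. Put $\varphi_0=\frac12h_{P_0}$ and $\varphi_i=h_{P_i}$ for $i\geq1$, and define the \emph{dual} by
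\[
Q_j=\{v\in N_\IR\mid \varphi_i(v)\leq\delta_{ij}\text{ for all }i\}.
\]

\begin{prop}\label{prop:half}
Let $I=J=[-1,2]$ or $I=J=0$, and let $(P_i)$ be a half-nef partition. Then $(I*P_0,P_1,\dots,P_n)$ is a nef partition with dual $(J*Q_0,Q_1,\dots,Q_n)$. Moreover $(Q_j)$ is a half-nef partition with dual $(P_i)$.
\end{prop}

\begin{proof}
At a vertex of $\Pi^\circ$ the $\varphi_i$ are non-negative with sum $1$, and they are integers for $i\geq 1$. So one of them is $1$ and the others vanish. The $\varphi_i$ are linear on the cones over the faces of $\Pi^\circ$. It follows that $Q_j$ is the convex hull of $0$ and of some vertices of $\Pi^\circ$, and that $v\in\sum_j\varphi_j(v)Q_j$ for every $v\in N_\IR$.

We have $J=\{h_I\leq2\}$ and
\[
h_{I*P_0}(t,l,v)=\max\big(h_I(l)-t,\ 2\varphi_0(v)+t\big).
\]
Put $\lambda=\sum_{i\geq1}\varphi_i(v)$, $\alpha=(1-\lambda+t)/2$ and $\beta=(1-\lambda-t)/2$. The point $(t,l,v)$ lies in the polar of $I*P_0+\sum_{i\geq1}P_i$ if and only if $h_I(l)\leq2\alpha$ and $\varphi_0(v)\leq\beta$. In that case it lies in
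\[
\alpha\,(1,J,0)+\beta\,(-1,0,Q_0)+\sum_{j\geq1}\varphi_j(v)\,(0,0,Q_j),
\]
and $\alpha+\beta+\lambda=1$. The polar contains these $n+2$ lattice polytopes, so it is their convex hull and we have a nef partition. The first dual polytope is given by $\lambda=0$, so it is $J*Q_0$. On the others $h_{I*P_0}\leq0$, which means $t=l=\varphi_0(v)=0$, so they are the $Q_j$.

Finally, $\frac12Q_0+\sum_{j\geq1} Q_j$ is the slice $t=l=0$ of $J*Q_0+\sum_{j\geq1} Q_j$. The polar of a slice is the projection of the polar. By Theorem~\ref{th:BB} this projection is the lattice polytope $\conv\bigcup P_i$. So $(Q_j)$ is half-nef, and its dual is $(P_i)$ because the duality of nef partitions is an involution.
\end{proof}

Given a half-nef partition in rank $n+2$, take $I=J=[-1,2]$ and general $f,g_i$ with Newton polytopes $I,P_i$. Then \eqref{eq:S} and \eqref{eq:X} define a Batyrev--Borisov surface $S$ and a Batyrev--Borisov threefold $X$, and $\sigma$ changes the sign of the form $\Omega$ on $S$. Let $S^\top$, $X^\top$ and $E^\top$ be obtained in the same way from $J$ and the $Q_j$. By the proposition, $(S,S^\top)$ and $(X,X^\top)$ are Batyrev--Borisov pairs.

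\begin{cor}\label{cor:half}
If $S$ is a K3 surface, so is $S^\top$. The threefolds $X$ and $X^\top$ are then birational to $Z_{E,S}$ and $Z_{E^\top,S^\top}$, and the invariants $\kappa,\gamma$ of $S^\top$ are those of $S$ interchanged.
\end{cor}

\begin{proof}
By Theorem~\ref{th:BB}, $h^{0,0}(S^\top)=h^{2,0}(S)=1$ and $h^{0,1}(S^\top)=h^{2,1}(S)=0$, so $S^\top$ is a K3 surface. The birational maps are the twist maps. The last claim follows from Theorem~\ref{th:BB} for $X$ and from \eqref{eq:hodge}.
\end{proof}

\subsection{Behavior of the invariants}\label{ss:behavior}

For hypersurfaces we can be more precise, under weaker assumptions. Let $M$ have rank two. Two lattice polygons $P\subset M_\IR$ and $Q\subset N_\IR$ are \emph{compatible} if both have $0$ in their interior and $\pr PQ\geq-2$. In that case $\pr{I*P}{J*Q}\geq-1$ for all segments $I,J$ as in Section~\ref{ss:models}. So the hypersurfaces \eqref{eq:X} built from $(I,P)$ and from $(J,Q)$ are transposes of each other.

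Let $g$ be Newton non-degenerate with Newton polygon $P$, and write $h=h_P$. Let $\Sigma$ be the fan whose rays are spanned by the primitive $v\in N$ with $h(v)\leq2$. It is complete because $Q\subset\{h\leq 2\}$. Two consecutive generators $v,v'$ span with $0$ a triangle with no other lattice point, so $\Sigma$ is smooth. The vector $v+v'$ is not a generator, hence
\begin{equation}\label{eq:consec}
3\leq h(v+v')\leq h(v)+h(v').
\end{equation}

\begin{prop}\label{prop:polygon}
The surface $y^2=g(x)$ is birational to a K3 surface $S_P$ on which $\sigma$ is non-symplectic, with
\[
\gamma=\#(\Int P\cap M),\qquad \kappa=\#(P^\circ\cap N).
\]
We have $\delta=0$ if and only if there is $m\in M$ such that:
\begin{enumerate}
\item[(a)] $\pr mv$ is odd for every primitive $v\in N$ with $h(v)=2$;
\item[(b)] $\pr mv$ is even for every primitive inner normal $v$ of an edge of $P$ with $h(v)=1$.
\end{enumerate}
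\end{prop}

\begin{proof}
On the toric surface of $\Sigma$, with boundary curves $D_v$, the divisor $\Div(g)+2\sum D_v$ is a reduced member of $|-2K|$. The double cover $S_0$ branched along it is normal and has $h^1(\cO)=0$. Its dualizing sheaf is generated by $\omega=dx_1\wedge dx_2/(x_1x_2y)$.

Take a smooth fan that refines $\Sigma$ and the normal fan of $P$, and in which $h$ is never odd on two consecutive generators. In its toric surface, the closure $C$ of $\{g=0\}$ is a smooth connected curve of genus $\#(\Int P\cap M)$~\cite{khov}. It meets $D_v$ if and only if $v$ is normal to an edge, and then transversally. Blow up the points of $C\cap D_v$ for $h(v)$ odd. Along an exceptional curve $\Gamma$, the function $g$ has order $1-h(v)$ and $x^m$ has order $\pr mv$. The branch locus is now the disjoint union of $C$ and of the $D_v$ with $h(v)$ odd, so the double cover $\widetilde S$ is smooth. The orders of $\omega$ and of $yx^m$ along the curves of $\widetilde S$ are:
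\[
\begin{array}{c|cccc}
\text{curve over}&C&D_v,\ h(v)\text{ odd}&D_v,\ h(v)\text{ even}&\Gamma\\ \hline
\omega&0&h(v)-1&\frac{h(v)}2-1&\frac{h(v)-1}2\\[2pt]
yx^m&1&2\pr mv-h(v)&\pr mv-\frac{h(v)}2&\pr mv+\frac{1-h(v)}2
\end{array}
\]
They vanish along all other curves. Thus $\omega$ is regular on $\widetilde S$, so $S_0$ has Du Val singularities and its minimal resolution $S_P$ is a K3 surface. The map $\widetilde S\to S_P$ contracts exactly the curves along which $\omega$ has positive order. Hence the fixed locus $R$ of $\sigma$ consists of $C$ and of the rational curves $D_v$ with $h(v)=1$. This gives $\gamma$ and $\kappa$.

By the table, conditions (a) and (b) say exactly that $\Div(yx^m)\equiv R\pmod 2$ on $S_P$, so they imply $\delta=0$. Conversely, assume $R\sim2L$. The class of $L$ is $\sigma$-invariant because $\Pic(S_P)$ is torsion free. An invariant line bundle can be linearized for a cyclic group, so we may take $L$ to be an invariant divisor. A function $\psi$ with divisor $R-2L$ then satisfies $\sigma^*\psi=\pm\psi$. It has odd order along $C$, so $\psi=y\phi$ with $\phi\in\IC(T)$. The function $\phi$ has even order along every curve of $T$ other than $C$. Since $\IC[M]$ is factorial and $g=y^2$, we conclude that $\psi$ is $yx^m$ times a square, for some $m$.
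\end{proof}

For compatible polygons we always have
\begin{equation}\label{eq:incl}
\Int P\cap M\subset Q^\circ\cap M,\qquad \Int Q\cap N\subset P^\circ\cap N,
\end{equation}
because an interior lattice point of one polygon pairs with each vertex of the other to an integer greater than $-2$. We call $(P,Q)$ \emph{balanced} if both inclusions are equalities.

\begin{theorem}\label{th:polygons}
Let $P,Q$ be compatible, and let $(r,a,\delta)$ and $(r',a',\delta')$ be the types of $S_P$ and $S_Q$. Then $r+r'\geq20$, with equality if and only if $(P,Q)$ is balanced. In that case $a'=a$ and $\delta'=\delta$. Hence the two transposed hypersurfaces \eqref{eq:X} are twist models of Borcea--Voisin threefolds of mirror types if and only if $(P,Q)$ is balanced.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:polygon} and \eqref{eq:incl} we have $\gamma\leq\kappa'$ and $\gamma'\leq\kappa$. Together with \eqref{eq:ra} this proves everything except $\delta=\delta'$. Assume that the pair is balanced, so that $h=2$ at every lattice point of $\partial Q$. By symmetry it suffices to show that $\delta=0$ implies $\delta'=0$.

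Let $m$ satisfy (a) and (b) for $P$. All congruences below are modulo $2M$. By \eqref{eq:consec} some primitive vector has $h=2$, so $m\not\equiv0$. Choose $m'\in N\setminus2N$ with $\pr m{m'}$ even. For primitive $u\in M$, the integer $\pr u{m'}$ is even if and only if $u\equiv m$. We show that $m'$ satisfies (a) and (b) for $Q$.

For (b), let $u$ be the inner normal of an edge of $Q$ with $h_Q(u)=1$. Two consecutive lattice points of this edge form a basis of $N$. Both $u$ and $m$ are odd on them, so $u\equiv m$.

For (a), let $u$ be primitive with $h_Q(u)=2$. We must show that $u\not\equiv m$. Choose a vertex $q$ of $Q$ with $\pr uq=-2$. If $q$ is primitive, then $\pr mq$ is odd and we are done. Otherwise $q=2v$ with $h(v)=1$ and $\pr uv=-1$. If $v$ is normal to an edge of $P$, then $\pr mv$ is even and we are done again.

It remains to treat the case where $v$ attains its minimum on $P$ at a single vertex $p$. Choose coordinates with $v=(0,1)$ and $p=(0,-1)$, so that $u=(k,-1)$. Let $v'=(\pm1,l)$ be a neighbour of $v$ in $\Sigma$. Equality holds throughout \eqref{eq:consec}, so $h(v')=2$ and $v'$ is also minimal at $p$. Thus $l=2$, that is, $h(\pm1,2)=2$. By (a) the first coordinate of $m$ is odd, which settles the case $k=0$.

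If $k\neq0$, we may assume $k<0$ by changing the sign of the first coordinate. Then $\pr u{(1,1)}\leq-2$, so $(1,1)\notin\Int Q$, and $h(1,1)\geq2$ because the pair is balanced. On the other hand $Q$ has a vertex with positive first coordinate, so it contains a point $(1,\lambda)$ with $\lambda$ real. Pairing with $u$ gives $\lambda\leq k+2\leq1$. By convexity $h(1,1)\leq\max(h(1,\lambda),h(1,2))=2$. Hence $m$ is odd on both $(1,1)$ and $(1,2)$. So it is even on $v$, and $u\not\equiv m$.
\end{proof}

\subsection{Invertible potentials}\label{ss:invertible}

We check that Theorem~\ref{th:polygons} contains the known results. Let $W_E=x_0^2+f(x_1,x_2)$ and $W_S=y_0^2+g(y_1,y_2,y_3)$ be invertible potentials, with groups $G_E$ and $G_S$ as in Section~\ref{ss:rule}. Put $W=f-g$ and
\[
G=\{(\alpha,\beta)\mid(\epsilon,\alpha)\in G_E\text{ and }(\epsilon,\beta)\in G_S\text{ for some }\epsilon=\pm1\}.
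\]
This is the group used in \cite{FPS}. Under the coprimality conditions it reduces to that of \cite{ABS2}.

\begin{cor}[\cite{ABS1,ABS2,FPS}]
The threefold $X_W/G$ is birational to the Borcea--Voisin threefold of $X_{W_E}/G_E$ and $X_{W_S}/G_S$. Its BHCR mirror is birational to that of $X_{W_E^\top}/G_E^\top$ and $X_{W_S^\top}/G_S^\top$. These two threefolds have mirror types.
\end{cor}

\begin{proof}
Put $\eta=y_1y_2y_3$ and let $M$ be the lattice of $G_S$-invariant Laurent monomials of degree zero in $y_1,y_2,y_3$. Let $P$ be the Newton triangle of $g/\eta^2$, and let $Q$ be the triangle spanned by the three coordinate functions. The charges of $g^\top$ and of $g$ give positive linear relations among the vertices, so $P$ and $Q$ are compatible. Define $I$ and $J$ from $f$ in the same way.

The lattice of $(W_S,G_S)$ is $\IZ\oplus M$, with first generator $y=y_0/\eta$. Its sets $\cA_1,\cB_1$ are the vertices of $0*P$ and $0*Q$, and similarly for $W_E$. Since $G$ contains $(j_f^2,1)$, the $x$-part of a $G$-invariant monomial has charge in $\frac12\IZ$. So the lattice of $(W,G)$ is $\IZ\oplus\IZ\oplus M$, with first generator $w=x_1x_2/\eta$. Its sets $\cA_1,\cB_1$ are the vertices of $I*P$ and $J*Q$. This gives the birational statements.

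It remains to see that $(P,Q)$ is balanced. Let $u\in Q^\circ\cap M$, so that $e=u+2\cdot\one$ has entries at least $1$. If $u\notin\Int P$, there is $\nu\in\IR^3$, not proportional to the charges, with $\nu\cdot e\leq\nu\cdot b$ for every exponent $b$ of $g$. After adding a multiple of the charges and reordering, we have $0=\nu_1\leq\nu_2\leq\nu_3$ and $\nu_3>0$. Since $g$ has an isolated critical point, it contains a monomial $y_1^k$, $y_1^ky_2$ or $y_1^ky_3$. Hence $\nu_2+\nu_3\leq\nu\cdot e\leq\nu_3$. So $\nu_2=0$ and $y_3$ divides $g$, which is impossible for an isolated critical point. The same argument for $g^\top$ gives the other equality in \eqref{eq:incl}.
\end{proof}

\section{Borcea--Voisin families with transposed models}\label{s:families}

\subsection{Hypersurfaces}

A half-nef partition with $n=0$ is a lattice polygon $P$ such that $Q=2P^\circ$ is a lattice polygon. Such a pair is balanced. So $\gamma$ and $\kappa$ are the numbers of interior lattice points of $P$ and $Q$. Conditions (a) and (b) say that $m$ is odd on the primitive points of $\partial Q$, and even on $v\in N$ whenever $2v$ is a vertex of $Q$.

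\begin{prop}\label{prop:53}
Each of the $53$ admissible types with $a\leq6$ or $(r,a)\in\{(7,7),(13,7)\}$ is the type of $S_P$ for a lattice polygon $P$ such that $2P^\circ$ is a lattice polygon.
\end{prop}

\begin{proof}
By Theorem~\ref{th:polygons} we need only consider the $30$ types with $r\leq10$. Note that $\delta=1$ as soon as the primitive points of $\partial Q$ meet all three nonzero classes of $N/2N$.

For $1\leq r\leq7$ let $Q$ be a reflexive polygon with $r+2$ boundary lattice points. Then $Q^\circ$ has $10-r$ boundary lattice points, so $(\kappa,\gamma)=(1,11-r)$. For $r=2$ we choose the vertices $(1,0),(1,1),(0,1),(-1,-1)$, so that $\delta=1$. This gives the seven types $(r,r,1)$.

Next let $P$ be the convex hull of $(0,1)$, $(2,0)$, $(6-2\ell,-2)$ and of the points in the second column below. Then $Q$ is the convex hull of $(0,1)$, $(-1,-2)$, $(-1,\ell-2)$ and of the points in the third column.
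\[
\begin{array}{c|c|c|c|c}
\ell&P&Q&(\kappa,\gamma)&(r,a)\\ \hline
0,\dots,6&(-6,-2)&(1,-2)&(2,10-\ell)&(2+\ell,\ell)\\
0,\dots,4&(-3,-2)&(2,-2)&(3,7-\ell)&(6+\ell,2+\ell)\\
0,1,2&(-1,-2),(-1,0)&(2,-2),(2,0)&(4,6-\ell)&(8+\ell,2+\ell)\\
0,1&(-1,-2),(-1,-1)&(4,-2),(2,0)&(5,6-\ell)&(9+\ell,1+\ell)\\
0&(-1,-2)&(6,-2)&(6,6)&(10,0)
\end{array}
\]
For $\ell=0$ the pair $(r,a)$ determines $\delta$. For $\ell\geq1$ the points $(0,1)$, $(-1,-2)$, $(-1,-1)$ lie on $\partial Q$, so $\delta=1$. This gives $18$ types.

The last five types have $\delta=0$. We list all vertices and a vector $m$ satisfying (a) and (b).
\[
\begin{array}{c|c|c|c}
\text{type}&P&Q&m\\ \hline
(2,2,0)&(\pm2,\pm2)&(\pm1,0),(0,\pm1)&(1,1)\\
(6,4,0)&(0,2),(-1,-2),(4,-2)&(0,1),(-1,-1),(4,-1)&(0,1)\\
(10,2,0)&(0,1),(-1,0),(1,-2),(6,-2)&(0,1),(-1,-2),(2,\pm2)&(1,1)\\
(10,4,0)&(0,1),(\pm3,-2)&(0,1),(\pm2,-2)&(1,1)\\
(10,6,0)&(0,1),(\pm4,-1)&(0,2),(\pm1,-2)&(1,0)
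\end{array}
\]
\end{proof}

\begin{remark}\label{rm:needed}
If $\gamma=1$ in Proposition~\ref{prop:polygon}, then $P$ is reflexive and $\kappa-1\geq 3$ is the number of boundary lattice points of $P^\circ$. For a triangle this number is $3$, $4$, $6$, $8$ or $9$. So trinomials $g$, which correspond to square matrices, never give the types $(15,5,1)$ and $(17,3,1)$. No polygon at all gives $(10,10,1)$, $(11,9,1)$ or $(12,8,1)$. This is why we now add a second equation. We do not know whether the nine types below have hypersurface models of another shape.
\end{remark}

\subsection{Complete intersections of codimension two}

Let $(P_0,P_1)$ be a half-nef partition in rank three and let $S$ be the Batyrev--Borisov surface \eqref{eq:S}.

\begin{lemma}\label{lem:fixed}
The curves fixed by $\sigma$ on $S$ are the smooth completions of the components of $C=\{g_0=g_1=0\}\subset T$ and of
\[
C_v=\{g_1^v=0,\ g_0^v\neq0\}/v(\IC^*),\qquad v\in N\setminus\{0\},\quad 2v\in Q_0.
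\]
If $\dim P_1=3$ and $C\neq\emptyset$, then $S$ is a K3 surface.
\end{lemma}

\begin{proof}
The involution $\sigma$ is the translation by an element of order two of the torus. So it acts freely on the torus, and by transversality the general point of a fixed curve lies in the orbit of a ray $\rho\in\IZ\oplus N$. On this orbit $\sigma$ acts trivially if $\rho\equiv(1,0)$ modulo $2$, and freely otherwise. By Proposition~\ref{prop:half}, the rays of the first kind are $(1,0)$ and the $(-1,2v)$ with $2v\in Q_0$.

The surface $S$ meets the orbit of $\rho$ in the zero set of the $\rho$-minimal parts of its equations, taken modulo $\rho(\IC^*)$. For $\rho=(1,0)$ this is $C$, and for $\rho=(-1,0)$ it is empty. For $v\neq0$ we have $h_{P_0}(v)=1$, and the equations are $y^2=g_0^v$ and $g_1^v=0$. Setting $y=1$ gives $\{g_0^v=1,\ g_1^v=0\}$. This is $C_v$, because $g_0^v$ has weight $-1$ for $v$.

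If $\dim P_1=3$, the surface $\{g_1=0\}$ is irreducible and has irregularity zero~\cite{khov}. The function $g_0$ has a simple zero along $C$, so $S$ is connected. If $S$ were abelian, then $\sigma$, which has determinant $-1$ on $H^{1,0}(S)$, would fix a nonzero $1$-form. This is impossible because $S/\sigma$ is birational to $\{g_1=0\}$.
\end{proof}

\begin{prop}\label{prop:9}
For each of the nine types
\[
\begin{gathered}
(8,8,1),\ (12,8,1),\ (9,7,1),\ (11,7,1),\ (9,9,1),\ (11,9,1),\\
(10,8,1),\ (10,8,0),\ (10,10,1)
\end{gathered}
\]
there is a half-nef partition $(P_0,P_1)$ such that $S$ is a K3 surface of this type and $S^\top$ has the mirror type.
\end{prop}

\begin{proof}
Let $M=\IZ^3$, with monomials $x_1^ix_2^jx_3^k$, and put $P_1'=P_1+(1,1,1)$. In the following table each polytope is the subset of $\{i,j,k\geq0\}$ defined by the given conditions.
\[
\begin{array}{c|l|l|l}
&P_0&P_1'&P_0+2P_1'\\ \hline
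1&i+j+2k\leq2&i+j+2k\leq4&i+j+2k\leq10\\
2&\text{as in 1}&\text{as in 1, and }k\leq1&\text{as in 1, and }k\leq3\\
3&i+2j\leq2,\ k=0&i+2j+3k\leq6&i+2j+3k\leq14,\ k\leq4\\
4&\text{as in 3}&\text{as in 3, and }j+k\leq2&\text{as in 3, and }j+k\leq5\\
5&i=j=0,\ k\leq2&i+j\leq3,\ k\leq1&i+j\leq6,\ k\leq4\\
6&i=j=0,\ k\leq1&i,j\leq2,\ 2k\leq i+j&i,j\leq4,\ 2k\leq i+j+2
\end{array}
\]
In each row $P_0$ and $P_1$ are lattice polytopes containing $0$. The last column is checked by writing each of its vertices as a sum. Its facets are at lattice distance $1$ or $2$ from $(2,2,2)$, so the partitions are half-nef. The facet normals give $Q_0$ and $Q_1$, and Lemma~\ref{lem:fixed} gives the fixed curves:
\[
\begin{array}{c|l|l|l|l}
&\text{nonzero vertices of }Q_0&C&C_v&\text{type of }S\\ \hline
1&-(1,1,2)&\text{genus }3&\text{none}&(8,8,1)\\
2&-(1,1,2),\ -(0,0,2)&\text{genus }3&\text{one conic}&(9,7,1)\\
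3&-(1,2,3)&\text{genus }2&\text{none}&(9,9,1)\\
4&-(1,2,3),\ -(0,2,2)&\text{genus }2&\text{one conic}&(10,8,1)\\
5&-(0,0,1)&\text{two cubics}&\text{none}&(10,8,0)\\
6&(1,1,-2)&\text{genus }1&\text{none}&(10,10,1)
\end{array}
\]
Indeed, in cases 1 and 2 the equation $g_0=0$ eliminates $x_3$ and leaves a general plane quartic. In cases 3 and 4 it eliminates $x_2$ and leaves $x_3^2+b_3(x_1)x_3+b_6(x_1)=0$, with $b_l$ general of degree $l$. In case 5 it gives two values of $x_3$, each with a smooth plane cubic. In case 6 it gives one value of $x_3$, with a smooth curve of bidegree $(2,2)$. The curves $C_v$ in cases 2 and 4 come from the faces $k=1$ and $j+k=2$ of $P_1'$, each of which is twice a unimodular triangle.

By Corollary~\ref{cor:half}, the surface $S^\top$ has invariants $(20-r,a)$ and nonempty fixed locus. This determines its type except in cases 4 and 5, where we apply Lemma~\ref{lem:fixed} to $(Q_0,Q_1)$. Let $e_1,e_2,e_3$ be the standard basis of $N$. In case 4 we have $Q_1=\conv(e_1,e_2,\pm e_3)$. The point $(2,0,0)\in P_0$ gives a fixed curve with Newton triangle $\conv(e_2,\pm e_3)$. This curve is rational, so the type is $(10,8,1)$. In case 5 we have $Q_1=\conv(e_1,e_2,-e_1-e_2,e_3)$. The curve $C$ is a general curve with Newton triangle $\conv(e_1,e_2,-e_1-e_2)$. It is elliptic, so the type is $(10,8,0)$. The duals of cases 1, 2 and 3 give the three types with $r>10$.
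\end{proof}

\subsection{The Enriques family}

The obstruction comes from a sphere of positive real points. Such spheres are familiar in mirror symmetry (see \cite{AGIS} for hypersurfaces and \cite{HZ} for a tropical version). The splitting used in the proof is due to Batyrev--Borisov~\cite{BB1}. We give the argument in full.

\begin{prop}\label{prop:sphere}
Let $X$ be a connected Batyrev--Borisov threefold, of any codimension, with $h^{1,0}=h^{2,0}=0$. Then the Hurewicz map $\pi_3(X)\to H_3(X,\IR)$ is nonzero.
\end{prop}

\begin{proof}
The hypotheses and the conclusion are invariant under deformation, so we may change the coefficients. Call a nonempty set $K\subset\{1,\dots,c\}$ a \emph{block} if the convex cone generated by the $\Delta_i$ with $i\in K$ is a linear subspace.

Consider first any nef partition with $d\geq c$ whose only block is $\{1,\dots,c\}$. Identify $N_\IR$ with the positive real points of $T$ and put $\Phi_i(\xi)=\sum_{m\in\Delta_i\cap M}e^{\pr m\xi}$. The function $\sum\Phi_i$ is proper with positive definite Hessian. Let $\xi_0$ be its minimum and put $\mu_i=d\Phi_i(\xi_0)$, so that $\sum\mu_i=0$. A second independent relation among the $\mu_i$ would give a non-negative relation with proper support $K$. Each $\mu_i$ is a strictly positive combination of the lattice points of $\Delta_i$, so $K$ would be a block. Hence $\mu_1,\dots,\mu_{c-1}$ are independent.

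Near $\xi_0$, the equations $\Phi_i=\Phi_i(\xi_0)$ for $i<c$ therefore define a manifold of dimension $d-c+1$, on which $\Phi_c$ has a non-degenerate minimum. By the Morse lemma, $\Phi_c=\Phi_c(\xi_0)+\epsilon$ cuts out transversally a sphere $S^{d-c}$ for small $\epsilon>0$. The sphere persists for an open set of real coefficients, and such a set is Zariski dense. So there are Newton non-degenerate real systems whose real locus contains this sphere.

Now suppose that the partition defining $X$ has a proper block $K$, with complement $K'$. For $j\in K'$ the polytope $\nabla_j$ is non-negative on the subspace spanned by the $\Delta_i$ with $i\in K$, so it is orthogonal to it. Take a strictly positive relation among the vertices of all the $\nabla_j$ and write it as $v_K+v_{K'}=0$. The vector $v_K=-v_{K'}$ is non-negative on every $\Delta_i$, so it is zero. It follows that $\nabla_j$ is orthogonal to $\Delta_i$ for $j\in K$ and $i\in K'$. Thus $M_\IR$ is the direct sum of the spans of the two groups of polytopes. So $\Delta$ is a product, and each group is a nef partition in its own span.

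Iterating, we split the partition into at least two nef partitions without proper blocks. For general coefficients, $X\cap T$ is a finite cover of the product of the corresponding complete intersections in tori, and their dimensions add up to $3$. A factor of dimension $1$ or $2$ would give a holomorphic form of that degree on $X$. So some factor has dimension $0$. For suitable general coefficients it contains a sphere $S^0$, so $X$ is disconnected. This is a contradiction.

Hence there is no proper block, and we may assume that the real locus of $X\cap T$ contains a sphere $S^3$. The form $\Omega$ is defined over $\IR$ and vanishes nowhere, so it restricts to a volume form on this sphere. The class of the sphere in $H_3(X,\IR)$ is therefore nonzero.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $(r,a,\delta)$ be one of the $63$ admissible types.
\begin{enumerate}
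\item If $(r,a,\delta)\neq(10,10,0)$, there are Batyrev--Borisov threefolds $X$ and $X^\top$, given by dual nef partitions and by transposed equations of the form \eqref{eq:X}, which are birational to members of $\cZ_{r,a,\delta}$ and of $\cZ_{20-r,a,\delta}$ respectively. They can be taken to be hypersurfaces for the $53$ types of Proposition~\ref{prop:53}, and of codimension two for the other nine.
\item No member of $\cZ_{10,10,0}$ is birational to a Batyrev--Borisov threefold of any codimension, or to a BHCR threefold $X_W/G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:53} and~\ref{prop:9} cover all admissible types other than $(10,10,0)$. So (1) follows from them, together with Corollary~\ref{cor:half} and Theorem~\ref{th:polygons}.

Let $Z\in\cZ_{10,10,0}$. It is a free quotient of $E\times S$, so its universal cover is $\IC\times S$. Every curve in $E\times S$ moves in a positive-dimensional family: we translate it along $E$ or, if it is a fibre $E\times\{p\}$, we move $p$. So $Z$ admits no flop, and a Batyrev--Borisov threefold birational to $Z$ is isomorphic to $Z$. Any map $S^3\to Z$ lifts to $\IC\times S$, and $H_3(\IC\times S,\IR)=0$. This contradicts Proposition~\ref{prop:sphere}.

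A threefold $X_W/G$ is rationally dominated by a Fermat threefold~\cite{shioda}, which is simply connected. So its smooth projective models have finite fundamental group, whereas $\pi_1(Z)$ is infinite.
\end{proof}

\end{document}
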